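\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\up}{\mathrm{up}}
\newcommand{\down}{\mathrm{down}}
\newcommand{\rk}{\mathrm{rk}}

\title{Slightly more than one random edge per vertex\\ leaves only $O(n)$ inter-component edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
How many random incident edges must each vertex of a simple $n$-vertex graph choose so that only $O(n)$ edges join different components of the sample? Holm, King, Thorup, Zamir and Zwick showed that $k\ge c\log n$ choices leave $O(n/k)$ such edges in expectation, and Chen and Chen extended this to all integers $k\ge2$. We prove that any average $k>1$ suffices. If every vertex chooses one edge, and a second one with probability~$\eps$, the expectation is $O(n/\eps^3)$. We also prove exponential tail bounds for every $k>1$. For $k\ge 2$ and maximum degree~$\Delta$, the number of inter-component edges is $O((n+\ell\Delta)/k)$ with probability $1-e^{-\ell}$, for every~$\ell$, which is best possible. Finally, the natural guess $O(n/\eps)$ holds for almost regular graphs but is false in general: some graphs have $\Omega(n/\eps^{3/2})$ expected inter-component edges.
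\end{abstract}

\section{Introduction}

In $k$-out sampling, every vertex of a graph selects $k$ of its edges at random. An edge of the graph is \emph{inter-component} if its endpoints lie in different components of the sampled subgraph. These are the edges that survive when the sample is contracted, so their number measures how much of a connectivity computation remains to be done.

Holm, King, Thorup, Zamir and Zwick~\cite{HKTZZ} proved that a simple $n$-vertex graph has $O(n/k)$ inter-component edges in expectation when $k\ge c\log n$. They conjectured that this holds for constant~$k$, and noted that it fails for $k=1$. Chen and Chen~\cite{CC} recently proved the bound for every integer $k\ge2$.

We strengthen these results in two directions. First, we show that a linear bound holds as soon as a constant fraction of the vertices make a second choice. Second, we replace the bound on the expectation by an exponential tail bound. The tail bound is new even for the ordinary $2$-out model.

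\subsection{Our results}

We use the following extension of the model to real values of~$k$.

\begin{definition}[Random $k$-out subgraphs, $k$ real]
Let $G=(V,E)$ be a simple graph and let $k\ge1$. Independently, every non-isolated vertex makes $\lfloor k\rfloor$ choices, and one more with probability $k-\lfloor k\rfloor$. Each choice is a uniformly random incident edge, drawn with replacement. The chosen edges form a random $k$-out subgraph of~$G$. We write $X$ for the number of inter-component edges.
\end{definition}

The model of~\cite{HKTZZ} draws without replacement. Redrawing repeated choices only adds edges to the sample, so all our upper bounds hold in that model too. Throughout, $G$ has $n$ vertices and maximum degree~$\Delta$, and all implicit constants are absolute.

\begin{theorem}[Main Theorem, expectation]\label{T-exp}
For every simple graph and every real $k>1$,
\[ \E[X]\;=\;O\Bigl(\frac nk+\frac{n}{(k-1)^3}\Bigr). \]
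\end{theorem}

Thus a bound of $O(n)$ holds for all graphs if and only if $k>1$.

\begin{theorem}[Main Theorem, tail]\label{T-tail}
For every real $k>1$ there is a $C_k=O\bigl(\frac1k+\frac1{(k-1)^4}\bigr)$ such that, for every simple graph and every $\ell\ge0$,
\[ \Pr\bigl[\,X>C_k\,(n+\ell\Delta)\,\bigr]\;\le\; e^{-\ell}. \]
\end{theorem}

For $k\ge2$ we have $C_k=O(1/k)$, and both terms are best possible. The term $n/k$ is needed by the examples in~\cite{HKTZZ}. For the other term, take disjoint pairs of cliques of size $h+1$. Add $x$ edges in total between paired cliques, at most $h$ at each vertex, so that $h\le\Delta\le2h$. With probability at least $e^{-4\lceil k\rceil x/h}$ none of these edges is chosen, and then $X\ge x$.

For example, a $2$-out sample leaves $O(n)$ inter-component edges with probability $1-e^{-n/\Delta}$, and $O(n+\Delta\log n)$ with probability $1-1/\mathrm{poly}(n)$. We also obtain the following.

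\begin{corollary}[Highly connected graphs]
There is a constant $c$ such that, if $k\ge2$ and $G$ is $\kappa$-edge connected with $\kappa\ge cn/k$, then a random $k$-out subgraph of $G$ is connected with probability $1-e^{-\Omega(k\kappa/\Delta)}$.
\end{corollary}

\begin{proof}
A disconnected sample has $X\ge\kappa$. Choose $c$ so that $C_kn\le\kappa/3$, and apply Theorem~\ref{T-tail} with $\ell=\kappa/(3C_k\Delta)$.
\end{proof}

We next consider the behavior as $k=1+\eps$ tends to~$1$. In a large complete graph, the first choices form $\Theta(1/j)$ components of size $j$ in expectation, for $2\le j\le1/\eps$. This is the classical estimate for random mappings. Each such component is untouched by the second choices with constant probability, so $\E[X]=\Omega(n/\eps)$. This is the right order whenever all degrees are within a factor of~$2$ of each other. As in~\cite{HKTZZ}, we call such graphs \emph{almost regular}.

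\begin{theorem}[Almost regular graphs]\label{T-reg}
If $G$ is almost regular and $k=1+\eps$ with $0<\eps\le1$, then $\E[X]=O(n/\eps)$.
\end{theorem}

It is tempting to conjecture that $\E[X]=O(n/(k-1))$ for all graphs and all $k>1$. This is false.

\begin{theorem}[Lower bound]\label{T-lower}
For every $0<\eps\le10^{-4}$ there are arbitrarily large simple graphs with $\E[X]=\Omega(n/\eps^{3/2})$ for $k=1+\eps$. This holds both with and without replacement.
\end{theorem}

Our bounds are tight in $n$ for every fixed $k>1$, but they do not determine the exponent of $1/\eps$. They place it between $3/2$ and~$3$. We believe that the lower bound is the truth.

\begin{conjecture}
For every simple graph and $k=1+\eps$ with $0<\eps\le 1$, we have $\E[X]=O(n/\eps^{3/2})$.
\end{conjecture}

\subsection{Previous results in the $k$-out model}

Fenner and Frieze~\cite{FF} studied the connectivity of $k$-out subgraphs of the complete graph, and Frieze and Johansson~\cite{FJ} treated graphs of minimum degree $(\frac12+\Omega(1))n$. Models in which only some vertices make more than one choice have been studied on the complete graph as \emph{inhomogeneous} $K$-out graphs. For $k=1+\eps$ the sample is disconnected with probability bounded away from zero~\cite{EY}, but it has a component containing all but $O(1)$ vertices~\cite{SY}. For general graphs, Ghaffari, Nowicki and Thorup~\cite{GNT} bounded the number of components of a $2$-out sample.

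The closest work is that of Chen and Chen~\cite{CC}. They use switchings, which exchange a chosen edge with an inter-component edge, to bound $\E[X]$ by the sum over components of the largest degree. They then bound this potential by ordering components according to a leader vertex and deriving a recurrence, which gains a factor of~$2$ from the two choices at each vertex. They also remark, without details, that a fractional second choice can be used for nearly regular graphs. We know of no earlier bound of $O(n)$ for arbitrary graphs and any $k<2$.

Holm et al.~\cite{HKTZZ} state an exponential tail bound at scale $n/k$. Its proof splits the sample into $\ell$ independent $(k/\ell)$-out samples, so it covers only $\ell\le k/(c\log n)$. With the theorem of~\cite{CC} it covers $\ell\le k/2$. For constant $k$ this gives no exponential decay.

\subsection{Relation to earlier techniques}

We take from~\cite{CC} the use of switchings, leaders and the maximum-degree potential. Bounding inter-component edges by the progress that further sampling would make goes back to Karger, Klein and Tarjan~\cite{KKT}. Our random set of ``ghosts'' is modeled on the ghost field of percolation theory~\cite{AB}, and our treatment of exponential moments on the Herbst argument~\cite{Ledoux}. The main new ingredients are a balance inequality that applies when most vertices make a single choice (Lemma~\ref{L-balance}) and a deterministic lemma on nested sets (Lemma~\ref{L-nested}). The latter is an amortization in the spirit of the trimming argument of~\cite{HKTZZ}. The proofs below are self-contained.

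\section{Proof of the sampling theorems}

\subsection{Overview of the proof}

We discard isolated vertices, and write $N(v)$ and $d(v)$ for the neighborhood and degree of $v$ in~$G$. We fix a total order $\prec$ on $V$ such that $u\prec v$ implies $d(u)\le d(v)$. A choice of the edge $\{v,y\}$ by $v$ is recorded as an \emph{arc} $(v,y)$. A \emph{sample} $H$ is a multigraph of arcs. Paths and components ignore directions, and $C(v)$ is the component of~$v$. For $0\le t\le1$, let $H_t$ be a random $(1+t)$-out sample. Adding arcs cannot increase $X$, so an upper bound for one value of $k$ holds for all larger values.

We order the components, so that each inter-component edge goes \emph{up} from one endpoint and \emph{down} from the other. At a vertex $w$ with one arc, a switching shows that there are as many down edges as up edges in expectation, except for a \emph{defect}. The defect counts the edges from $w$ into the part of the sample that hangs on the arc of~$w$. A second arc creates a surplus of down edges. Since the totals of up and down edges are equal, $t\,\E[X]$ is essentially bounded by the total defect.

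The hanging parts are nested, so one vertex may contribute to many defects. This is the main difficulty. For parts that are weakly attached in $G$ to the rest of their component, we bound the total defect deterministically. The remaining defects are bounded by the rate at which new arcs decrease a potential. The result is a differential inequality in $t$, which we integrate once for the expectation and once for the exponential moment.

\subsection{Ghosts and the potential}

Let $0<\delta\le1$. Let $M$ contain each vertex independently with probability $\delta$, independently of the sample. The vertices of $M$ are called \emph{ghosts}. They are used only in the analysis.

\begin{definition}[Covered vertices and the potential]
A vertex $w$ is \emph{covered} if $C(w)$ contains a ghost $v\succeq w$, and \emph{exposed} otherwise. With $\max\emptyset=0$, define
\[
\Phi_M(H)=\sum_{C}\,\max_{v\in C\cap M}d(v),\qquad
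Y_M(H)=\sum_{w\ \mathrm{exposed}}d(w),\qquad
\Psi_\delta(H)=\E_M[\Phi_M(H)],
\]
where $C$ ranges over the components of~$H$.
\end{definition}

\begin{lemma}\label{L-basic}
The following hold for every sample.
\begin{enumerate}
\item[(a)] Adding an arc decreases $\Psi_\delta$ by an amount in $[0,\Delta]$.
\item[(b)] $\Psi_\delta/\delta$ is nonincreasing in $\delta$, and $\E_M[Y_M]=\frac{1-\delta}{\delta}\Psi_\delta$.
\item[(c)] $\Psi_\delta\le n+2\delta X$.
\item[(d)] $\E_M\sum_{w\ \mathrm{exposed}}|C(w)|\le n/\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Merging two components removes the smaller of their two terms from $\Phi_M$, which gives~(a). Let $\rk(w)$ be the number of vertices $v\succ w$ in $C(w)$. Then $w$ is exposed with probability $(1-\delta)^{\rk(w)+1}$, and
\[ \Psi_\delta=\sum_w \delta(1-\delta)^{\rk(w)}\,d(w). \]
This gives~(b). It also gives (d), since a component has at most $1/\delta$ exposed vertices in expectation. For (c), bound $d(w)$ by $|C(w)|$ plus the number of inter-component edges at~$w$. The coefficients $\delta(1-\delta)^{\rk(w)}$ are at most $\delta$, and they sum to at most $1$ in each component.
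\end{proof}

\subsection{The effect of adding arcs}

For a function $F$ of the sample, define its \emph{drift} by
\[ D_uF(H)=\frac1{d(u)}\sum_{y\in N(u)}\bigl(F(H)-F(H+(u,y))\bigr),\qquad DF=\sum_u D_uF. \]
We call $F$ a \emph{separation function} if it is a nonnegative linear combination of indicators of events ``there is no path from $w$ to $T$'', with $w\in V$ and $T\subseteq V$ fixed. In such an event, the path may be required to avoid the arcs leaving~$w$. For example, $\Phi_M$ is the sum over $w\in M$ of $d(w)$ times the indicator that $w$ has no path to a ghost $v\succ w$. Hence $\Phi_M$ and $\Psi_\delta$ are separation functions.

\begin{lemma}\label{L-derivative}
Let $0<t<1$. Every separation function $F$ satisfies
\[ \E[DF(H_t)]\le-2\,\frac{d}{dt}\E[F(H_t)]. \]
If $F=\Psi_\delta$ and $0\le\theta\le1/\Delta$, then also
\[ \theta\,\E\bigl[e^{\theta F(H_t)}DF(H_t)\bigr]\le-4\,\frac{d}{dt}\E\bigl[e^{\theta F(H_t)}\bigr]. \]
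\end{lemma}

\begin{proof}
Let $\E_{u,j}$ denote expectation given that $u$ has $j$ arcs. For any function $g$,
\begin{equation}\label{E-russo}
-\frac d{dt}\E[g(H_t)]=\sum_u\bigl(\E_{u,1}[g]-\E_{u,2}[g]\bigr)=\sum_u\E_{u,1}[D_ug].
\end{equation}
Suppose that $u$ has two arcs in $H$, and let $H'$ and $H''$ each keep one of them. A simple path through a third arc $(u,y)$ uses at most one of the other two. So if $(u,y)$ creates a path from $w$ to $T$ in $H$, it also creates one in $H'$ or in $H''$. Thus $D_uF(H)\le D_uF(H')+D_uF(H'')$. Since $F(H)\le F(H'),F(H'')$, for every $\theta\ge 0$ we get $\E_{u,2}[e^{\theta F}D_uF]\le2\,\E_{u,1}[e^{\theta F}D_uF]$, and therefore
\[ \E[e^{\theta F}D_uF]\le2\,\E_{u,1}[e^{\theta F}D_uF]. \]
Taking $\theta=0$ and $g=F$ gives the first claim. For the second, take $g=e^{\theta F}$. By Lemma~\ref{L-basic}(a) and $1-e^{-x}\ge x/2$ on $[0,1]$, we have $D_ug\ge\frac\theta2e^{\theta F}D_uF$.
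\end{proof}

\subsection{Balancing up and down edges}\label{S-balance}

Until the end of Section~\ref{S-key}, we fix
\[ 0<t\le\tfrac12,\qquad 0<\delta\le1,\qquad 0\le\theta\le\frac{t}{16\Delta}. \]
Let $H=H_t$ and $\phi=e^{\theta\Psi_\delta(H)}$. Write $\E^*[Q]=\E[\phi\,Q]$, where the expectation is over both $H$ and~$M$. The weight $\phi$ does not depend on $M$, so we may always average over $M$ first. Theorem~\ref{T-exp} for $k\le2$ uses only $\theta=0$.

Rank the vertices by placing all ghosts above all non-ghosts and using $\prec$ within each group. The \emph{leader} of a set is its highest-ranked vertex. Let $\up(w)$ and $\down(w)$ count the neighbors of $w$ in components whose leader is, respectively, higher and lower than the leader of $C(w)$. Then
\begin{equation}\label{E-updown}
\sum_w\up(w)=\sum_w\down(w)=X.
\end{equation}

Fix a vertex $w$, and let $H^-$ be $H$ without the arcs leaving~$w$. We call the components of $H^-$ \emph{pieces}, and write $A_w$ for the piece containing~$w$.

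\begin{definition}[Dangling vertices and defects]
A vertex $w$ is \emph{dangling} if it has exactly one arc and the leader of $C(w)$ is not in $A_w$. Its \emph{defect} $\beta(w)$ is $|N(w)\cap A_w|$ if it is dangling, and $0$ otherwise.
\end{definition}

To \emph{condition at $w$} means to condition on $H^-$ and~$M$. Let $\phi^-=e^{\theta\Psi_\delta(H^-)}$. By Lemma~\ref{L-basic}(a),
\begin{equation}\label{E-weight}
(1-t/8)\,\phi^-\le\phi\le\phi^-.
\end{equation}
Let $\lambda(v)$ be the leader of the piece containing $v$, with leaders compared by rank. Let $y,y',z$ be independent uniform neighbors of~$w$, and put
\[
U=d(w)\,\Pr\bigl[\lambda(z)>\max\{\lambda(w),\lambda(y)\}\bigr],\qquad
B=d(w)\,\Pr\bigl[\lambda(y)>\lambda(w),\ z\in A_w\bigr].
\]
These are the conditional expectations of $\up(w)$ and $\beta(w)$ when $w$ has the single arc $(w,y)$. Exchanging $y$ and $z$ shows that $B\le U$.

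\begin{lemma}\label{L-balance}
We have
\[ \E^*[X]\;\le\;\frac{24}{t}\,\E^*\sum_w\beta(w)\;+\;24\,\E^*\sum_w\min\{\up(w),|C(w)|\}. \]
\end{lemma}

\begin{proof}
Condition at~$w$. Let $L$ be the expectation of $\down(w)$ when $w$ has the single arc $(w,y)$. Let $U_2$ and $L_2$ be the expectations of $\up(w)$ and $\down(w)$ when it has the two arcs $(w,y),(w,y')$. Note that $U_2\le U$. Consider the events
\[ \mathcal E=\bigl\{\lambda(y)>\max\{\lambda(w),\lambda(z)\}\bigr\},\qquad
\mathcal E'=\bigl\{\lambda(y')>\max\{\lambda(w),\lambda(z)\}\bigr\}. \]
By symmetry, each has probability $U/d(w)$.

Suppose that $w$ has one arc. On $\mathcal E$, the neighbor $z$ lies in $A_w$ or is counted by $\down(w)$. Hence
\begin{equation}\label{E-one}
L\ge U-B.
\end{equation}

Suppose that $w$ has two arcs. The event that $\lambda(y)$ exceeds all of $\lambda(w),\lambda(y'),\lambda(z)$ has probability $U_2/d(w)$, and so does the same event with $y$ and $y'$ exchanged. These two events are disjoint, so
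\[ d(w)\,\Pr[\mathcal E\cup\mathcal E']\ge\max\{U,2U_2\}\ge U_2+U/2. \]
On $\mathcal E$, the neighbor $z$ is counted by $\down(w)$ unless it lies in $A_w$ or in the piece of~$y'$. The same holds on $\mathcal E'$ with $y$ in place of $y'$. With $I=d(w)\,\Pr[\mathcal E,\ \lambda(y')=\lambda(z)]$, we obtain
\begin{equation}\label{E-two}
L_2\ge U_2+U/2-2B-2I.
\end{equation}
Exchanging $y$ and $z$ shows that $I$ is the expectation, for the single arc $(w,y)$, of $\up(w)$ times the fraction of $N(w)$ in the piece of~$y$. This product is at most $\min\{\up(w),|C(w)|\}$.

By \eqref{E-one} and \eqref{E-two}, the conditional expectations satisfy
\[ \E[\down(w)]\ge\E[\up(w)]+tU/2-2B-2tI,\qquad \E[\up(w)]\le U. \]
Using \eqref{E-weight} and $(1-t/8)/2-1/8\ge1/4$, we get
\[ \E\bigl[\phi\,(\down(w)-\up(w))\bigr]\ge\phi^-\,(tU/4-2B-2tI). \]
Now remove the conditioning and sum over~$w$. By \eqref{E-updown} the left side sums to zero, so
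\[ \E^*[X]\le\sum_w\E[\phi^-U]\le\frac8t\sum_w\E[\phi^-B]+8\sum_w\E[\phi^-I]. \]
The vertex $w$ has one arc with probability $1-t$, and $(1-t)(1-t/8)\ge1/3$. Thus $\E[\phi^-B]\le3\,\E^*[\beta(w)]$ and $\E[\phi^-I]\le3\,\E^*[\min\{\up(w),|C(w)|\}]$.
\end{proof}

\subsection{Main challenge: Nested sets}

The next lemma involves no randomness. A family of sets is \emph{laminar} if any two members are nested or disjoint. For $A\subseteq C\subseteq V$ and $u\in A$, put
\[ c_A(u)=\frac{|N(u)\cap(C\setminus A)|}{d(u)},\qquad \rho(A)=\sum_{u\in A}c_A(u). \]
Let $\partial C$ be the set of edges with exactly one endpoint in~$C$.

\begin{lemma}\label{L-nested}
Let $\mathcal A$ be a laminar family of subsets of $C$. Suppose that each $A\in\mathcal A$ has a vertex $w_A\in A$ that lies in no smaller member, and that $\rho(A)\le R$ for all $A\in\mathcal A$, where $R\ge1$. Then for $0<\eta\le1/4$,
\[ \sum_{A\in\mathcal A}|N(w_A)\cap A|\;\le\;13R\,|C|+2\eta\,|\partial C|+\frac1\eta\sum_{A\in\mathcal A}\rho(A). \]
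\end{lemma}

\begin{proof}
Let $m=\lceil R/\eta\rceil$. Call $u\in A$ \emph{loose in $A$} if $c_A(u)>\eta$, and \emph{settled in $A$} otherwise. A set $A$ has at most $\rho(A)/\eta\le m$ loose vertices. Let $P_A$ consist of the vertices for which $A$ is the smallest member in which they are settled. The sets $P_A$ are disjoint. Call an ordered pair $(u,v)$ of adjacent vertices \emph{far} if $u\in P_A$ and $v\in C\setminus A$ for some~$A$. Let $F$ be the number of far pairs. We first bound~$F$.

Let $S_A$ consist of $m$ vertices of largest degree in $P_A$, or all of $P_A$ if it has fewer. On $P_A$ the values $c_A(u)$ are at most $\eta$, and their sum is at most $\eta m$. Therefore
\[ F=\sum_A\sum_{u\in P_A}c_A(u)\,d(u)\le\eta W,\qquad\text{where}\quad W=\sum_A\sum_{v\in S_A}d(v). \]
The quantity $W$ counts the pairs $(v,u)$ with $v\in S_A$ for some $A$ and $u\in N(v)$. We divide them into six classes.
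\begin{enumerate}
\item $u\notin C$. There are at most $|\partial C|$ such pairs.
\item $u\in C\setminus A$. Then $(v,u)$ is far, so there are at most $F$ such pairs.
\item $u$ is loose in $A$. There are at most $m$ such pairs for each $v$.
\item $u\in P_A$. There are at most $m$ such pairs for each $u$.
\item $u\in P_{A'}$ with $A'\subsetneq A$, and $v\in A'$. Then $v$ is loose in $A'$, so there are at most $m$ such pairs for each $u$.
\item $u\in P_{A'}$ with $A'\subsetneq A$, and $v\notin A'$. Then $(u,v)$ is far, so there are at most $F$ such pairs.
\end{enumerate}
Hence $F\le\eta\,(|\partial C|+3m|C|+2F)$. Since $\eta\le1/4$ and $\eta m\le2R$, it follows that
\[ F\le2\eta\,|\partial C|+12R\,|C|. \]

Now count the pairs $(A,u)$ with $u\in N(w_A)\cap A$. At most $\sum_A\rho(A)/\eta$ of them have $u$ loose in $A$, and at most $|C|$ have $u\in P_A$. In every other pair, $u\in P_{A'}$ for some $A'\subsetneq A$. Then $w_A\notin A'$, so $(u,w_A)$ is far. Distinct sets $A$ have distinct vertices $w_A$, so there are at most $F$ such pairs.
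\end{proof}

\subsection{The key inequality}\label{S-key}

Let $J_M(H)$ be the number of vertices $w$ such that $A_w$ contains no ghost $v\succeq w$. This is a separation function with $0\le J_M\le n$. Put
\[ Z=\min\{n/\delta,\ n+DJ_M\}. \]

\begin{lemma}\label{L-key}
There is an absolute constant $c_1\ge1$ such that
\[ \E^*[X]\le\frac{c_1}{t}\,\E^*\Bigl[D\Psi_\delta+\frac n\delta+\frac Zt\Bigr]. \]
\end{lemma}

\begin{proof}
If $w$ is covered, then every up edge at $w$ joins two components that both contain a ghost $v\succeq w$. Adding that edge as an arc decreases $\Phi_M$ by at least $d(w)$. Thus $\up(w)\le D_w\Phi_M$, and
\begin{equation}\label{E-covered}
\E^*\sum_{w\ \mathrm{covered}}\up(w)\le\E^*[D\Psi_\delta].
\end{equation}
Together with Lemma~\ref{L-basic}(d), this bounds the last sum in Lemma~\ref{L-balance}:
\begin{equation}\label{E-min}
\E^*\sum_w\min\{\up(w),|C(w)|\}\le\E^*[D\Psi_\delta+n/\delta].
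\end{equation}

It remains to bound the defects. For dangling $w$, let $\rho(w)=\rho(A_w)$, computed with $C=C(w)$. Put $R=1/\delta$ and $\eta=t/192$. We split the dangling vertices into four types.
\begin{itemize}
\item[] {\bf Type 1:} $A_w$ contains a ghost $v\succeq w$.
\item[] {\bf Type 2:} $w$ is exposed.
\item[] {\bf Type 3:} $w$ is of neither type above, and $\rho(w)>R$.
\item[] {\bf Type 4:} $w$ is of none of the types above.
\end{itemize}
Let $\beta_i$ be the total defect of the vertices of type~$i$. In types 3 and 4, the set $C(w)\setminus A_w$ is a single piece, and it contains a ghost $v\succeq w$.

\emph{Type 1.} Condition at $w$, and suppose that $A_w$ contains a ghost $v\succeq w$. Then $w$ is covered whatever its arcs are. By $B\le U$ and \eqref{E-weight},
\[ \E[\phi\,\beta(w)]\le(1-t)\phi^-U\le2\,\E[\phi\,\up(w)]. \]
Hence $\E^*[\beta_1]\le2\,\E^*[D\Psi_\delta]$, by \eqref{E-covered}.

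\emph{Type 2.} Since $\beta(w)\le|C(w)|$, Lemma~\ref{L-basic}(d) gives $\E^*[\beta_2]\le\E^*[n/\delta]$.

\emph{Type 3.} Condition at $w$, and suppose that $A_w$ contains no ghost $v\succeq w$. Let $T$ be the union of the pieces that contain such a ghost, and let
\[ \rho^+=\sum_{u\in A_w}\frac{|N(u)\cap T|}{d(u)}. \]
If $w$ is of type 3, then $\rho^+\ge\rho(w)>R$. So the conditional expectation of $\phi\,\beta(w)\,\mathbf 1[w\text{ is of type 3}]$ is at most
\[ (1-t)\,\phi^-\,|N(w)\cap A_w|\,\rho^+/R. \]
On the other hand, with probability $(1-t)|N(w)\cap A_w|/d(w)$ the vertex $w$ has a single arc that ends in~$A_w$. In that case the components are the pieces, $\phi=\phi^-$, and $w$ is exposed. Any new arc from $A_w$ to $T$ would cover $w$, so the indicator that $w$ is exposed has drift at least~$\rho^+$. The displayed bound is therefore at most
\[ \frac{d(w)}R\,\E\bigl[\phi\,D\mathbf 1[w\text{ is exposed}]\bigr]. \]
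Summing over $w$ and using Lemma~\ref{L-basic}(b) gives $\E^*[\beta_3]\le\E^*[DY_M]/R\le\E^*[D\Psi_\delta]$.

\emph{Type 4.} The arc of a dangling vertex $w$ is a bridge, and $A_w$ is the side of it that does not contain the leader. Within a component, these sets form a laminar family. Moreover, $w$ lies in no smaller member $A_{w'}$, since its arc would leave $A_{w'}$, and the only arc leaving $A_{w'}$ is that of~$w'$. Applying Lemma~\ref{L-nested} in each component gives
\[ \beta_4\le13n/\delta+4\eta X+\frac1\eta\sum_{w\text{ of type 4}}\rho(w). \]
The last sum is at most $Rn=n/\delta$. It is also at most $n+DJ_M$. Indeed, a new arc from $A_w\setminus\{w\}$ to $C(w)\setminus A_w$ removes $w$ from the count $J_M$, and the term $u=w$ contributes at most $1$ to $\rho(w)$. So the sum is at most~$Z$.

Substituting these bounds and \eqref{E-min} into Lemma~\ref{L-balance} yields
\[ \E^*[X]\le\frac{24}t\,\E^*\Bigl[3D\Psi_\delta+\frac{14n}\delta+4\eta X+\frac Z\eta\Bigr]+24\,\E^*\Bigl[D\Psi_\delta+\frac n\delta\Bigr]. \]
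The coefficient of $\E^*[X]$ on the right is $96\eta/t=1/2$, and the lemma follows.
\end{proof}

\subsection{The expectation}

Fix $0<\eps\le1$. We work in the interval $[\eps/4,\eps/2]$, using the points
\[ t_i=\frac\eps4\,(1+2^{-i}),\qquad\text{so that}\quad t_0=\frac\eps2,\quad t_i-t_{i+1}=\frac{\eps}{8}\,2^{-i}. \]
Let $x(t)=\E[X(H_t)]$. This function is bounded and nonincreasing.

\begin{lemma}\label{L-iterate}
If $x(t+s)\le a/s+x(t)/4$ whenever $\eps/4\le t<t+s\le\eps/2$, then $x(\eps)\le16a/\eps$.
\end{lemma}

\begin{proof}
We have $x(t_i)\le2^{i}\cdot 8a/\eps+x(t_{i+1})/4$. Hence $x(\eps)\le x(t_0)\le\sum_{i\ge0}2^{-i}\cdot8a/\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-exp}]
For $k\ge2$, integrate the bound of Theorem~\ref{T-tail}, which is proved below. So let $k=1+\eps\le2$. Apply Lemma~\ref{L-key} with $\theta=0$ and $Z\le n+DJ_M$, and average it over an interval $[t,t+s]\subseteq[\eps/4,\eps/2]$. By Lemmas~\ref{L-derivative} and~\ref{L-basic}(c), the averages of $\E[D\Psi_\delta]$ and $\E[DJ_M]$ are at most $\frac2s(n+2\delta x(t))$ and $\frac{2n}s$. Therefore
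\[ x(t+s)\le\frac{4c_1}\eps\Bigl(\frac2s\bigl(n+2\delta x(t)\bigr)+\frac n\delta+\frac4\eps\Bigl(n+\frac{2n}s\Bigr)\Bigr). \]
Choosing $\delta=\eps s/(64c_1)$ gives $x(t+s)\le O(n/(\eps^2s))+x(t)/4$. By Lemma~\ref{L-iterate}, $x(\eps)=O(n/\eps^3)$.
\end{proof}

\subsection{The tail bound}

We first bound an exponential moment of the potential.

\begin{lemma}\label{L-moment}
There is an absolute constant $c_2\ge1$ with the following property. Let $0<\eps\le1$, $\theta_0=\eps/(64\Delta)$ and $\delta_0=\eps^2/(16c_2)$. Then
\[ \E\bigl[\exp\bigl(\theta_0\Psi_{\delta_0}(H_{\eps/2})\bigr)\bigr]\le\exp\bigl(2c_2\theta_0n/\eps^2\bigr). \]
\end{lemma}

\begin{proof}
Let $\Lambda_\delta(t,\theta)=\ln\E[e^{\theta\Psi_\delta(H_t)}]$. For $t\in[\eps/4,\eps/2]$ and $0\le\theta\le\theta_0$, the assumptions of Section~\ref{S-balance} hold. By Lemma~\ref{L-basic}(c) and Lemma~\ref{L-key} with $Z\le n/\delta$,
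\[ \partial_\theta\Lambda_\delta=\frac{\E^*[\Psi_\delta]}{\E^*[1]}\le n+\frac{4c_1n}{t^2}+\frac{2c_1\delta}{t}\cdot\frac{\E^*[D\Psi_\delta]}{\E^*[1]}. \]
Lemma~\ref{L-derivative} gives $\theta\,\E^*[D\Psi_\delta]/\E^*[1]\le-4\,\partial_t\Lambda_\delta$, and $\partial_t\Lambda_\delta\le0$. So for a suitable constant $c_2$,
\begin{equation}\label{E-pde}
\theta\,\partial_\theta\Lambda_\delta+\frac{c_2\delta}{\eps}\,\partial_t\Lambda_\delta\le\frac{c_2\theta n}{\eps^2}.
\end{equation}

Put $\delta_i=2^{-i}\delta_0$, $\theta_i=2^{-i}\theta_0$ and $\tau_i=c_2\delta_i/\eps=(t_i-t_{i+1})/2$. For $0\le s\le\tau_i\ln4$, let $\theta(s)=\frac14\theta_ie^{s/\tau_i}$. By \eqref{E-pde},
\[ \frac d{ds}\Lambda_{\delta_i}\bigl(t_{i+1}+s,\theta(s)\bigr)\le\frac{c_2n}{\eps^2}\,\theta'(s). \]
Since $\tau_i\ln4\le t_i-t_{i+1}$ and $\Lambda_{\delta_i}$ is nonincreasing in $t$, integration gives
\[ \Lambda_{\delta_i}(t_i,\theta_i)\le\Lambda_{\delta_i}(t_{i+1},\theta_i/4)+\frac{c_2\theta_in}{\eps^2}
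\le\Lambda_{\delta_{i+1}}(t_{i+1},\theta_{i+1})+\frac{c_2\theta_in}{\eps^2}. \]
The second step uses $\Psi_{\delta_i}\le2\Psi_{\delta_{i+1}}$, from Lemma~\ref{L-basic}(b). Sum over $i\ge0$, and note that $\Lambda_{\delta_i}(t_i,\theta_i)\le\theta_in^2\to0$.
\end{proof}

Next we pass from the potential to inter-component edges. For $S\subseteq V$, let $X_S$ count the inter-component edges $\{u,v\}$ with $u\prec v$ and $u\in S$.

\begin{lemma}\label{L-sprinkle}
Fix a sample $H^0$ and a set $S$. Let every $u\in S$ perform $j$ independent trials, each of which adds a random arc at $u$ with probability~$\sigma$. For $0<\delta\le1$ and $0\le\gamma\le1/\Delta$, the resulting sample satisfies
\[ \E\Bigl[\exp\Bigl(\frac{\gamma\sigma j}2X_S\Bigr)\Bigr]\le\exp\Bigl(\gamma\Bigl(1+\frac{\sigma j(1-\delta)}{2\delta}\Bigr)\Psi_\delta(H^0)\Bigr). \]
\end{lemma}

\begin{proof}
Perform the trials one at a time. Let $\xi_i\in[0,\Delta]$ be the decrease of $\Psi_\delta$ in trial~$i$, and let $\mu_i$ be its expectation given the earlier trials. Since $e^{-\gamma\xi_i}\le1-\gamma\xi_i/2$, we have $\E[\exp(\sum_i(\gamma\mu_i/2-\gamma\xi_i))]\le1$. Also $\sum_i\xi_i\le\Psi_\delta(H^0)$. Hence
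\[ \E\Bigl[\exp\Bigl(\frac\gamma2\sum_i\mu_i\Bigr)\Bigr]\le\exp\bigl(\gamma\Psi_\delta(H^0)\bigr). \]
An edge $\{u,v\}$ counted by the final $X_S$, with $u\prec v$, is inter-component throughout the process. If $u$ and $v$ are both covered in $H^0$, then adding $(u,v)$ at any time decreases $\Phi_M$ by at least $d(u)$. So in each of the $j$ trials of $u$, this edge contributes at least $\sigma\,\Pr_M[u,v\text{ are covered in }H^0]$ to~$\mu_i$. Thus
\[ \sum_i\mu_i\ge\sigma j\,\bigl(X_S-\E_M[Y_M(H^0)]\bigr), \]
and Lemma~\ref{L-basic}(b) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-tail}]
Rounding down if $k>2$, we may assume that $k\le2$ or that $k$ is an integer. Set
\[ (\eps,j,\sigma)=\Bigl(k-1,\ 1,\ \frac{k-1}{3-k}\Bigr)\ \text{ if }k\le2,\qquad(\eps,j,\sigma)=(1,\ k-1,\ 1)\ \text{ if }k>2. \]
Generate the sample as follows. Declare each vertex \emph{early} with probability $\eps/2$, and let $S$ be the set of the other vertices. Let $H^0$ consist of one arc at every vertex and a second arc at every early vertex. Then $H^0$ is distributed as $H_{\eps/2}$. Perform the trials of Lemma~\ref{L-sprinkle}. If $k>2$, also add $k-2$ arcs at each early vertex, which cannot increase~$X_S$.

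The result is a random $k$-out sample. Given this sample, each vertex lies in $S$ with probability at least~$1/2$. Jensen's inequality therefore gives $\E[e^{aX/2}]\le\E[e^{aX_S}]$ for all $a\ge0$.

If $k\le2$, apply Lemma~\ref{L-sprinkle} with $\delta=\delta_0$ and $\gamma=\theta_0\delta_0/\sigma$. Here $\sigma\ge\eps/2\ge2\delta_0$, so $\gamma\le1/\Delta$ and $\gamma(1+\frac\sigma{2\delta_0})\le\theta_0$. If $k>2$, apply it with $\delta=1$ and $\gamma=\theta_0\delta_0$, and use $\delta_0\Psi_1\le\Psi_{\delta_0}$. In both cases Lemma~\ref{L-moment} gives
\[ \E\bigl[\exp(j\theta_0\delta_0X/4)\bigr]\le\exp\bigl(2c_2\theta_0n/\eps^2\bigr). \]
By Markov's inequality, with probability at least $1-e^{-\ell}$,
\[ X\le\frac4{j\delta_0}\Bigl(\frac{2c_2n}{\eps^2}+\frac\ell{\theta_0}\Bigr)=O\Bigl(\frac n{j\eps^4}+\frac{\ell\Delta}{j\eps^3}\Bigr).\qedhere \]
\end{proof}

\section{Almost regular graphs}

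In this section all degrees lie in $[r,2r]$. We again use ghosts of density~$\delta$. Let $Q$ be the number of vertices in components without ghosts.

\begin{lemma}\label{L-free}
For every $t$, we have $\E[Q(H_t)]\le2n/(r\delta)$.
\end{lemma}

\begin{proof}
It suffices to treat $t=0$. Let $f(v)$ be the head of the arc of $v$, and call $v,f(v),f(f(v)),\ldots$ the \emph{orbit} of~$v$. Let $T_b$ be the set of vertices whose orbit contains~$b$. Say that $u,v\in T_b$ \emph{meet at $b$} if their orbits, up to the first visit to $b$, share only~$b$. Neither this event nor $T_b$ depends on $f(b)$.

Given $v$, let $b$ be the first vertex of its orbit that lies on a cycle, and let $u=f(b)$. Then $u$ and $v$ meet at $b$, and $T_b=C(v)$. Since $\Pr[f(b)=u]\le1/r$,
\[ \E[Q]\le\frac1r\,\E\bigl[\#\{(u,v,b):u,v\text{ meet at }b,\ T_b\cap M=\emptyset\}\bigr]. \]
A pair $u,v$ meets at no more than two vertices. These are the vertex where the orbits merge or, if they enter the cycle at different vertices, the two entry points. For fixed $u$, the sets $T_b$ containing $u$ are nested. List the vertices in an order compatible with this nesting. The largest ghost-free $T_b$ precedes the first ghost, so its expected size is at most $1/\delta$. The expected number of triples is thus at most $2n/\delta$.
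\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-reg}]
Let $K$ be the number of components that contain a ghost. It counts the ghosts with no path to a higher ghost, so it is a separation function. Each edge between two such components contributes at least $1/r$ to $DK$. Every other inter-component edge has an endpoint counted by~$Q$. Hence $X\le2rQ+r\,DK$.

At most $2n/r$ components have more than $r/2$ vertices. In the other components every vertex has at least $r/2$ inter-component edges, so these components have at most $4X/r$ vertices in total. Thus $r\,\E_M[K]\le2n+4\delta X$. Averaging over $[t,t+s]$ and using Lemmas~\ref{L-derivative} and~\ref{L-free}, we get
\[ x(t+s)\le\frac{4n}\delta+\frac2s\bigl(2n+4\delta x(t)\bigr). \]
With $\delta=s/32$ this reads $x(t+s)\le132n/s+x(t)/4$. Lemma~\ref{L-iterate} completes the proof.
\end{proof}

\section{The lower bound}

The construction has two parts. Large cliques supply components with about $\eps^{-1/2}$ outgoing edges per vertex. A sequence of about $1/\eps$ layers, containing few vertices, then reproduces this many inter-component edges in every layer.

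Let $L=\lfloor1/\eps\rfloor$, $h=\lfloor1/(100\sqrt\eps)\rfloor$ and $b=36L$. Let $m\ge2hb^{L+1}$ be a multiple of~$h$. Take layers $V_1,\ldots,V_{L+2}$ with $|V_i|=mb^{i-1}$, and join consecutive layers completely. Split $V_1$ into $m/h$ groups of $h$ vertices, called \emph{hubs}. Join each group completely to its own new clique of size~$m$. The number of vertices is
\[ n\le m^2/h+2mb^{L+1}\le2m^2/h. \]

With or without replacement, the first arc of a vertex $v$ is uniform. Given all first arcs, $v$ has a second arc to a specified neighbor with probability at most $2\eps/d(v)$. We use only these bounds on the endpoints of arcs.

Let $K$ be one of the cliques. For $u\in K$, let $T_u$ be the set of vertices that reach $u$ by following first arcs inside~$K$, including $u$ itself.

\begin{lemma}\label{L-tree}
Given that the first arc of $u$ leaves $K$, we have $\E[\min\{1,\eps|T_u|\}]\le6\sqrt\eps$.
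\end{lemma}

\begin{proof}
Explore $T_u$ from $u$. In step $j$, process one discovered vertex by revealing the number $\xi_j$ of undiscovered vertices of $K$ whose first arc points to it. At most $m-j$ vertices are undiscovered. The first arc of each is uniform over $m+h-j\ge m-j+1$ possibilities. So, given the past, $\E[\xi_j]\le1$ and $\Pr[\xi_j=0]\ge1/4$. For $a=\sqrt{8\eps}$ this gives
\[ \E\bigl[e^{-a(\xi_j-1)}\bigr]\ge1-a\,\E[\xi_j-1]+\frac{a^2}2\,\Pr[\xi_j=0]\ge1+\eps. \]
Let $Z_j=1+\sum_{i\le j}(\xi_i-1)$, which first reaches $0$ at $j=|T_u|$. Until then, $e^{-aZ_j}(1+\eps)^{-j}$ is a submartingale. Hence $\E[(1+\eps)^{-|T_u|}]\ge e^{-a}\ge1-a$. The lemma follows from $\min\{1,\eps j\}\le2(1-(1+\eps)^{-j})$.
\end{proof}

Let $v\in V_i$ with $i\le L$. Say that $v$ \emph{descends} if the first arcs form a path $v=v_i,v_{i-1},\ldots,v_1$ with $v_j\in V_j$, the first arc of $v_1$ enters its clique $K$, and no $v_j$ has a second arc.

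\begin{lemma}\label{L-descend}
Given that $v$ descends, $C(v)\subseteq K\cup\{v_1,\ldots,v_i\}$ with probability at least $1/2$.
\end{lemma}

\begin{proof}
Condition on the path $v_i,\ldots,v_1$. Call $u\in K$ an \emph{exit} if its first arc goes to a hub other than~$v_1$. Consider the following bad events.
\begin{enumerate}
\item A layer vertex off the path has an arc to the path or to $K$.
\item A second arc goes from $K$ to a hub.
\item For some exit $u$, the set $T_u$ contains a vertex with a second arc, or is hit by a second arc from $K$, or is hit by the arc of~$v_1$.
\end{enumerate}
A vertex $w$ off the path has an arc to a specified neighbor with probability at most $3/d(w)$. So each $v_j$ receives at most $3/b$ such arcs in expectation from each adjacent layer, and $K$ receives at most $3h/b$. The first event therefore has probability at most $(6L+3h)/b\le1/4$.

The second event has probability at most $2\eps h$. Given the first arcs of $K$, an exit $u$ causes the third event with probability at most
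\[ \min\{1,\ \eps|T_u|+2\eps|T_u|+|T_u|/m\}\le4\min\{1,\eps|T_u|\}. \]
The expected number of exits is at most~$h$. By Lemma~\ref{L-tree}, the last two events together have probability at most $2\eps h+24h\sqrt\eps\le1/4$.

Suppose that no bad event occurs. Remove from $K\cup\{v_1,\ldots,v_i\}$ the sets $T_u$ of all exits~$u$. The remaining set contains $v$, and no arc enters or leaves it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-lower}]
A vertex of $V_i$, where $i\le L$, descends with probability
\[ (1-\eps)^i\,(1+b^2)^{-(i-1)}\,(1+b)^{-1}\ge\tfrac13\,b^{-(2i-1)}. \]
When the conclusion of Lemma~\ref{L-descend} holds, all its edges to $V_{i+1}$ are inter-component. There are $m^2b^{2i-1}$ edges between $V_i$ and $V_{i+1}$, so at least $m^2/6$ of them are inter-component in expectation. Summing over $i\le L$,
\[ \E[X]\ge\frac{Lm^2}6\ge\frac{Lhn}{12}=\Omega\bigl(n/\eps^{3/2}\bigr).\qedhere \]
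\end{proof}

\end{document}
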